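# On the stabilization hypothesis outside the stable range

Claude

*Autonomous unpublished manuscript*

The *stabilization hypothesis* of Breen and Baez–Dolan [BD] says that the notion of $k$-uply monoidal $N$-category stops changing once $k\ge N+2$. Simpson [Si, Theorem 1] proved, for Tamsamani's weak $N$-categories, that in this range every such object can be delooped once more. The full equivalence of homotopy theories was later obtained by Lurie [HA, §5.1], Gepner–Haugseng [GH] and Batanin [Ba]. The bound cannot be lowered, since a braided monoidal category need not be symmetric.

We show that stabilization continues to be an equivalence far outside this range, provided the stable object is given its descent data. The range then depends only on the dimension $n$ above which all morphisms are invertible. It no longer depends on $N$, which may be infinite.

To explain the statement, fix $n\ge0$ and $2\le k<\ell\le\infty$. Let $U$ be the forgetful functor from $\ell$-uply to $k$-uply monoidal $(\infty,n)$-categories, where $\ell=\infty$ means symmetric monoidal. Its left adjoint $F$ is *stabilization*. Put $T=UF$, and let $\mathrm{Tot}_sA$ be the $s$-th partial totalization of the cosimplicial object $T^{\bullet+1}A$. Thus $\mathrm{Tot}_0A=TA$ and $\mathrm{Tot}_1A=TA\times_{T^2A}TA$. A functor has *minimal dimension* at least $d$ if it is essentially surjective on $i$-morphisms for all $i<d$ (see 2.1.1).

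**Theorem 1.**

1. *If $k\ge n+3$, then $F$ is comonadic: it is an equivalence from $k$-uply monoidal $(\infty,n)$-categories to $FU$-coalgebras in $\ell$-uply monoidal $(\infty,n)$-categories.*
2. *If $k\ge n+2$, then for every $A$ and every $s\ge0$ the map $A\to\mathrm{Tot}_sA$ has minimal dimension at least $(s+1)(k-n-2)+n+2$. In particular, if $A$ is a weak $N$-category, with $N\ge n$, and*
$$(s+1)(k-n-2)\ \ge\ N-n,$$
*then $A\simeq\tau_{\le N}\mathrm{Tot}_sA$.*
3. *The threshold in (1) and the bound on minimal dimension in (2) are optimal. If $k\le n+2$, then $F$ is not even conservative. If $k\ge n+2$, there is an $A$ which attains the bound for every $s$.*

For $s=0$ the displayed inequality is $k\ge N+2$, and we recover Simpson's theorem together with the full stabilization hypothesis (2.3.3). Each increase of $s$ adds $k-n-2$ dimensions to the range. For example, 4-uply monoidal $(\infty,1)$-categories are the same as symmetric monoidal ones with descent data, and 3-uply monoidal ones are not. Some invertibility is needed to gain anything: for $n=N$ the inequality is just the known range. Part (3) shows that the dependence on $n$ cannot be removed.

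The hypothesis has been extended before in other directions. Schlank–Yanovski [SY] treat tensor products of reduced operads, and Liu [Li] bounds the amount of data needed to specify an $E_k$-algebra in a truncated category. Harpaz–Nuiten–Prasma [HNP] construct Postnikov invariants for $(\infty,n)$-categories and for algebras in them. Heine [He] and Geiß [Ge] prove a Freudenthal theorem for $(\infty,\infty)$-categories. Like Simpson's, it estimates a single unit map, which corresponds to our case $s=0$.

The closest precedent is the theorem of Blomquist and Harper [BH] that suspension and stabilization of simply connected spaces satisfy descent. In our terms this is the case of grouplike algebras with $n=0$, where $k\ge2$ suffices. By Theorem 1 the threshold rises by one for non-invertible objects, and by one more for each dimension of non-invertible morphisms.

Our technique combines Simpson's idea of counting dimensions of cells with the uniformly cartesian cubes of Dundas [Du], used as in [BH]. The new ingredient is a higher Blakers–Massey theorem for $(\infty,n)$-categories, Theorem 2.2.1. Ching–Harper [CH] proved an analogue for structured ring spectra. In §3 we construct the examples needed for part (3).

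## 1. Preliminary remarks

This section collects standard material. All limits and colimits are homotopy limits and colimits.

### 1.1 Higher categories

**1.1.1** Let $\mathcal V_0$ be the $\infty$-category of spaces, and let $\mathcal V_n$ be that of categories enriched in $\mathcal V_{n-1}$ [GH]. Its objects are the $(\infty,n)$-categories. It is presentable and cartesian closed. The space of objects $\iota A$ and the objects $\mathrm{Hom}_A(x,y)$ commute with limits. A fully faithful, essentially surjective functor is an equivalence. The inclusion $\mathcal V_n\subset\mathcal V_{n+1}$ is fully faithful and preserves limits and colimits.

We write $\Upsilon E$ for the category with objects $0,1$ freely generated by $\mathrm{Hom}(0,1)=E$. A functor $\Upsilon E\to A$ is a pair of objects $x,y$ together with a map $E\to\mathrm{Hom}_A(x,y)$.

**1.1.2** For $N\ge n$, the functor $\tau_{\le N}$ replaces each space of parallel $n$-morphisms by its $(N-n)$-truncation. It is a localization preserving finite products. Its local objects are the weak $N$-categories whose morphisms above dimension $n$ are invertible. For $N=n$ they have the same homotopy theory as Tamsamani's [Ha].

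**1.1.3** Let $O$ be a set and let $\mathrm{Cat}_O$ be the $\infty$-category of $\mathcal V_{n-1}$-enriched categories with object set $O$, with no completeness condition. We use the following facts from [GH, §§4–5 and Appendix A].

The functor $H:\mathrm{Cat}_O\to\mathcal V_{n-1}^{O\times O}$ of Hom objects is monadic and preserves geometric realizations. Its left adjoint $P$ satisfies
$$HP(E)(x,y)=\coprod_{r\ge0}\ \coprod_{x=x_0,\dots,x_r=y}E(x_0,x_1)\times\dots\times E(x_{r-1},x_r).$$
Completion identifies $\mathrm{Cat}_O$ with the coreflective subcategory of $(\mathcal V_n)_{O/}$ consisting of the essentially surjective functors $O\to A$. It does not change Hom objects. In particular $\mathrm{Cat}_O\to\mathcal V_n$ preserves colimits over weakly contractible diagrams.

### 1.2 Monoidal structures

**1.2.1** A $k$-uply monoidal $(\infty,n)$-category is an $E_k$-algebra in $(\mathcal V_n,\times)$. Equivalently, it is a pointed $(k-1)$-connected $(\infty,n+k)$-category [GH, §6.3]. For finite $\ell$, the functor $F$ corresponds to $(\ell-k)$-fold suspension.

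Limits and geometric realizations of algebras are computed on underlying objects, so $T$ preserves realizations. The free algebra is
$$\mathrm{Fr}_k(E)=\coprod_{r\ge0}\big(E_k(r)\times E^r\big)_{h\Sigma_r},$$
and $F\,\mathrm{Fr}_k=\mathrm{Fr}_\ell$. Every algebra $A$ is naturally the realization of its bar resolution $\mathrm{Fr}_k^{\bullet+1}A$. See [HA, §§3.1, 3.2, 4.7]. The space $E_k(r)$ is $(k-2)$-connected, and $E_k(2)\simeq S^{k-1}$.

**1.2.2** Let $K$ be the comparison functor from $E_k$-algebras to $FU$-coalgebras. It lifts $F$, and $KU$ is the cofree coalgebra functor. We use the same letter for a coalgebra and its underlying $E_\ell$-algebra.

Let $T'$ be the monad $Y\mapsto KUY$ on coalgebras. Then $T'K\simeq KT$, compatibly with units, and
$$\mathrm{Map}(A,UB)\simeq\mathrm{Map}(KA,KUB).$$
In particular $K$ is fully faithful on the objects $UB$.

Every coalgebra $Y$ is the totalization of $T'^{\bullet+1}Y$ [HA, §4.7.3]. This cosimplicial object consists of cofree coalgebras, so it is $KC^\bullet(Y)$ for a functorial cosimplicial $E_k$-algebra $C^\bullet(Y)$, with $C^0(Y)=UY$. By the displayed equivalence,
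$$RY:=\mathrm{Tot}\,C^\bullet(Y)$$
is right adjoint to $K$. The unit is the augmentation $A\to\mathrm{Tot}\,T^{\bullet+1}A$. The counit $FRY\to Y$ is adjoint to the projection $RY\to UY$.

### 1.3 Cubes

**1.3.1** An *$I$-cube* $X$ is a diagram indexed by the subsets of a finite set $I$. For disjoint $J_0,J\subset I$ with $J\neq\emptyset$, the $J$-cube $J'\mapsto X_{J_0\cup J'}$ is a *$J$-face* of $X$. It is *initial* if $J_0=\emptyset$, and *terminal* if $J_0\cup J=I$.

Write $\lim^\circ X$ for the limit over nonempty subsets and $\mathrm{colim}^\circ X$ for the colimit over proper subsets. We have maps
$$\mathrm{gap}(X):X_\emptyset\to{\lim}^\circ X,\qquad \mathrm{lat}(X):\mathrm{colim}^\circ X\to X_I.$$
If $X$ is viewed as a map $X'\to X''$ of cubes of one dimension less, then
$${\lim}^\circ X={\lim}^\circ X'\times_{\lim^\circ X''}X''_\emptyset .$$
So the projection $\lim^\circ X\to\lim^\circ X'$ is a base change of $\mathrm{gap}(X'')$. Dually, $\mathrm{lat}(X'')$ is a cobase change of $\mathrm{lat}(X')$ followed by $\mathrm{lat}(X)$.

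**1.3.2** For a cosimplicial object $C^\bullet$, the partial totalization $\mathrm{Tot}_sC^\bullet$ is the limit of $J\mapsto C^{|J|-1}$ over the nonempty subsets $J\subset\{0,\dots,s\}$ [HA, 1.2.4.17].

The *unit $s$-cube* of an algebra $A$ is obtained by starting with $A$ and applying the operation $X\mapsto(\eta:X\to TX)$ a total of $s$ times. The gap map of the unit $(s+1)$-cube is $A\to\mathrm{Tot}_sA$.

**1.3.3** Call a map of spaces $\kappa$-connected if its fibres are $(\kappa-1)$-connected. We use Goodwillie's higher Blakers–Massey theorems [Go, Theorems 2.5 and 2.6]. Let $X$ be an $I$-cube of spaces, and let $\kappa$ be a nondecreasing function on the nonempty subsets of $I$. Let $\mu$ be the minimum of $\sum_\alpha\kappa(J_\alpha)$ over the partitions $\{J_\alpha\}$ of $I$ into nonempty sets.

- If lat of the initial $J$-face is $\kappa(J)$-connected for each $J$, then $\mathrm{gap}(X)$ is $(1-|I|+\mu)$-connected.
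- If gap of the terminal $J$-face is $\kappa(J)$-connected for each $J$, then $\mathrm{lat}(X)$ is $(|I|-1+\mu)$-connected.

## 2. Stabilization

### 2.1 Minimal dimension

**2.1.1** Define classes $\mathcal M_d$ of maps in $\mathcal V_n$ as follows. Every map lies in $\mathcal M_0$. For $d\ge1$, a map of spaces lies in $\mathcal M_d$ if it is $(d-1)$-connected. For $n,d\ge1$, a functor lies in $\mathcal M_d$ if it is essentially surjective and its maps on Hom objects lie in $\mathcal M_{d-1}$.

The *minimal dimension* $m(f)$ is the supremum of the $d$ with $f\in\mathcal M_d$. The name is Simpson's [Si, §2.1], who defines it by attaching cells of dimension at least $d$. Maps and cubes of algebras are measured on underlying objects.

**2.1.2** Let $\mathcal R_0$ be the class of equivalences. For $d\ge1$, let $\mathcal R_d$ consist of the $(d-2)$-truncated maps if $n=0$, and of the functors whose maps on Hom objects lie in $\mathcal R_{d-1}$ if $n\ge1$. By [LMRSW, Theorem 5.3.7], the pair $(\mathcal M_d,\mathcal R_d)$ is a factorization system on $\mathcal V_n$. There its classes are called $(d-2)$-surjective and $(d-2)$-faithful.

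**Lemma 2.1.3.** *The following hold in $\mathcal V_n$.*

- **(a)** *$\mathcal M_d$ is closed under composition, cobase change and colimits of arrows. If $f,gf\in\mathcal M_d$, then $g\in\mathcal M_d$.*
- **(b)** *$\mathcal M_d$ is closed under finite products and base change. If all maps of a tower lie in $\mathcal M_d$, so do the projections from its limit. If $m(f)=\infty$, then $f$ is an equivalence.*
- **(c)** *A map in $\mathcal M_{n+2}$ is bijective on equivalence classes of objects. If $N\ge n$ and $f\in\mathcal M_{N+2}$, then $\tau_{\le N}f$ is an equivalence.*
- **(d)** *If $gf\in\mathcal M_d$ and $g\in\mathcal M_{d+1}\cap\mathcal M_{n+2}$, then $f\in\mathcal M_d$.*
- **(e)** *If the base change of $f$ along a map in $\mathcal M_{n+1}$ lies in $\mathcal M_d$, then $f\in\mathcal M_d$.*
- **(f)** *If $u\in\mathcal M_j$ is a map of spaces and $f\in\mathcal M_d$, then the pushout product $u\,\square\,f$ lies in $\mathcal M_{j+d}$.*

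*Proof:* Part (a) holds for the left class of any factorization system. Parts (b)–(e) are classical for spaces, and we use induction on $n$. We may assume $d\ge1$.

For (b), use that $\iota$ and Hom commute with limits.

For (c), a map in $\mathcal M_{n+2}$ is by induction bijective on each set $\pi_0\iota\,\mathrm{Hom}(x,y)$. It therefore induces an equivalence of ordinary homotopy categories. For the second statement, $\tau_{\le N}f$ is essentially surjective, and it is fully faithful by induction.

For (d), part (c) applied to $g$ shows that $f$ is essentially surjective. The condition on Hom objects follows by induction.

For (e), essential surjectivity is clear. Any two objects of the source of $f$ lift to the pullback. The resulting square of Hom objects is a pullback along a map in $\mathcal M_n$, so induction applies.

For (f), note first that the diagonal of a map in $\mathcal R_{e+1}$ lies in $\mathcal R_e$. For $e=0$ this says that fully faithful functors are monomorphisms, and the general case follows on Hom objects. Now let $h\in\mathcal R_{j+d}$, and let $\langle f,h\rangle$ be the map from the space of diagonal fillers to the space of commutative squares from $f$ to $h$. Its $j$-th iterated diagonal is $\langle f,\Delta^jh\rangle$, which is an equivalence because $\Delta^jh\in\mathcal R_d$. Hence $\langle f,h\rangle$ is $(j-2)$-truncated, so $u$ is left orthogonal to it. By adjunction, $u\,\square\,f$ is left orthogonal to $h$. ///

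### 2.2 The main estimate

Fix weights $w_t\in\{0,1,2,\dots\}$ for $t\in I$, and put $w(J)=\sum_{t\in J}w_t$.

**Theorem 2.2.1.** *For an $I$-cube $X$ in $\mathcal V_n$, the following conditions are equivalent.*

- **(L)** *For every $J$, every $J$-face $Z$ satisfies $m(\mathrm{lat}\,Z)\ge w(J)+|J|+n+1$.*
- **(G)** *For every $J$, every $J$-face $Z$ satisfies $m(\mathrm{gap}\,Z)\ge w(J)+n+2$.*

We call such a cube *uniform* with weights $w$. A $0$-cube is always uniform. A map $f$ is uniform with weight $w$ exactly when $m(f)\ge w+n+2$.

**2.2.2** Condition (L) need only be checked on initial faces. This follows by induction on $|J_0|$ from the last sentence of 1.3.1 and from 2.1.3(a).

For example, take the pushout of $f:A\to B$ and $g:A\to C$, with $m(f),m(g)\ge n+2$. The theorem says that $A\to B\times_{B\sqcup_AC}C$ has minimal dimension at least $m(f)+m(g)-n-2$.

**2.2.3** Constant cubes satisfy both conditions. Condition (L) is preserved by colimits of cubes, by 2.1.3(a). Condition (G) is preserved by finite products, by 2.1.3(b). So once the theorem is known for $\mathcal V_n$, *uniform cubes in $\mathcal V_n$ with given weights are closed under both colimits and finite products*. This is what drives the induction.

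**2.2.4** We first prove the theorem for $n=0$, by applying 1.3.3 to each face.

Under (L), take $\kappa(J)=w(J)+|J|$. This function is additive, so the gap map of a $J$-face is $(w(J)+1)$-connected. This is (G).

Under (G), take $\kappa(J)=w(J)+1$. The minimum is attained by the partition with one block, so lat of a $J$-face is $(w(J)+|J|)$-connected. This is (L).

**2.2.5** Now let $n\ge1$ and assume the theorem for $\mathcal V_{n-1}$. Each of (L) and (G) implies that all edges of $X$ lie in $\mathcal M_{n+2}$, so we assume this. Choose a set $O$ and an essentially surjective map $O\to X_\emptyset$. By 1.1.3, $X$ becomes a cube in $\mathrm{Cat}_O$. For $x,y\in O$ we obtain a cube $X(x,y)$ of Hom objects in $\mathcal V_{n-1}$. The theorem follows from the next two lemmas.

**Lemma 2.2.6.** *$X$ satisfies (G) if and only if every $X(x,y)$ satisfies (G) in $\mathcal V_{n-1}$.*

*Proof:* For a face $Z$, the map induced by $\mathrm{gap}(Z)$ on Hom objects is $\mathrm{gap}(Z(x,y))$. This gives one implication. For the other, it remains to see that $\mathrm{gap}(Z)$ is essentially surjective.

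We use induction on the dimension of $Z$. Edges are essentially surjective by assumption. Otherwise write $Z$ as $Z'\to Z''$. By induction $\mathrm{gap}(Z')$ and $\mathrm{gap}(Z'')$ lie in $\mathcal M_{n+2}$. So does the projection $p:\lim^\circ Z\to\lim^\circ Z'$, by 1.3.1. Since $p\circ\mathrm{gap}(Z)=\mathrm{gap}(Z')$, we conclude by 2.1.3(d) with $d=1$. ///

**Lemma 2.2.7.** *$X$ satisfies (L) if and only if every $X(x,y)$ satisfies (L) in $\mathcal V_{n-1}$.*

*Proof:* We use induction on $|I|$. By 2.2.2 and the inductive hypothesis, we may assume that all proper initial faces of $X$ and of the $X(x,y)$ satisfy (L). Put $e=w(I)+|I|+n$. We must show that $\mathrm{lat}(X)\in\mathcal M_{e+1}$ if and only if every $\mathrm{lat}(X(x,y))$ lies in $\mathcal M_e$.

Let $L=\mathrm{colim}^\circ X$. By 1.1.3 it can be computed in $\mathrm{Cat}_O$. The map $\mathrm{lat}(X(x,y))$ factors as
$$\mathrm{colim}^\circ X(x,y)\xrightarrow{\ \lambda\ }L(x,y)\longrightarrow X_I(x,y).$$
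The second map is induced by $\mathrm{lat}(X)$, which is the identity on $O$. By 2.1.3(a), it suffices to prove that $\lambda\in\mathcal M_e$.

Call a cube in $\mathcal V_{n-1}^{O\times O}$ uniform if all its components are. By 2.2.3 for $\mathcal V_{n-1}$ and the formula in 1.1.3, the monad $HP$ preserves uniform cubes.

Let $E_p$ be the cube which agrees with $(HP)^pHX$ on proper subsets of $I$, and whose last vertex is the colimit of the others. Its proper initial faces are uniform and $\mathrm{lat}(E_p)$ is an equivalence. So $E_p$ is uniform by 2.2.2, and hence so is $HPE_p$.

Let $X^+$ be $X$ with its last vertex replaced by $L$. Take the bar resolution of $X$ on proper subsets and extend it to the last vertex by colimits. Since $P$ preserves colimits, this exhibits $X^+$ as the realization of a simplicial cube with terms $PE_p$. Since $H$ preserves realizations, $HX^+$ is a colimit of the uniform cubes $HPE_p$. It is therefore uniform, and $\lambda=\mathrm{lat}(X^+(x,y))$ lies in $\mathcal M_e$. ///

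This completes the proof of Theorem 2.2.1. ///

### 2.3 Iterated stabilization

For the rest of §2, assume $k\ge n+2$ and put $b=k-n-2$.

**Proposition 2.3.1.** *Let $X$ be a uniform $I$-cube of $E_k$-algebras in $\mathcal V_n$, with weights $w$. Then the cube $\eta:X\to TX$ is uniform, with weights $w$ on $I$ and weight $b$ in the new direction.*

*Proof:* By 2.2.3, the functor $\mathrm{Fr}_k$ preserves uniform cubes. The bar resolution therefore writes $X$ as a realization of cubes $\mathrm{Fr}_k(E)$ with $E$ uniform. Since $T$ preserves realizations, we may assume $X=\mathrm{Fr}_k(E)$.

In that case $\eta$ is $\mathrm{Fr}_k(E)\to\mathrm{Fr}_\ell(E)$. It is obtained by homotopy orbits and coproducts from the cubes
$$u\times Z:\ E_k(r)\times Z\to E_\ell(r)\times Z,\qquad Z=E^r.$$
Here $Z$ is uniform. Also $u\in\mathcal M_k$, because its source is $(k-2)$-connected and its target is $(k-1)$-connected. It suffices to check (L) on the initial faces of $u\times Z$.

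Faces not involving the new direction are faces of $E_k(r)\times Z$, which is a colimit of copies of $Z$. For the initial edge in the new direction, 2.1.3(f) gives minimal dimension at least $k=b+n+2$. Finally, consider the face spanned by the new direction and a nonempty $J\subset I$. Its map lat is $u\,\square\,\mathrm{lat}(Z|_J)$, whose minimal dimension is at least
$$k+w(J)+|J|+n+1\ \ge\ (w(J)+b)+(|J|+1)+n+1 .$$
This is the required bound. ///

**Corollary 2.3.2.** *The unit $s$-cube of any algebra is uniform with all weights equal to $b$. Part (2) of Theorem 1 holds.*

*Proof:* Apply the proposition $s$ times to a $0$-cube. Condition (G) for the unit $(s+1)$-cube says that $A\to\mathrm{Tot}_sA$ lies in $\mathcal M_{(s+1)b+n+2}$. If $(s+1)b\ge N-n$, this map lies in $\mathcal M_{N+2}$, and 2.1.3(c) applies. ///

**2.3.3** Take $s=0$, $n=N$ and $k\ge N+2$. On weak $N$-categories, the unit $A\to U\tau_{\le N}FA$ of the adjunction $\tau_{\le N}F\dashv U$ is then an equivalence. Since $U$ is conservative, the adjunction is an equivalence. This is the stabilization hypothesis, and for $\ell=k+1$ it gives Simpson's delooping.

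### 2.4 The descent theorem

We now prove part (1) of Theorem 1. Assume $k\ge n+3$, so that $b\ge1$. For a coalgebra $Y$, write $R_sY=\mathrm{Tot}_sC^\bullet(Y)$. Thus $R_0Y=UY$ and $RY=\lim_sR_sY$.

**Lemma 2.4.1.**

- **(a)** *The projection $RY\to R_sY$ lies in $\mathcal M_{(s+1)b+n+2}$.*
- **(b)** *Let $c:Y'\to Y$ be a map of coalgebras with $Uc\in\mathcal M_d$, where $d\ge n+2$. Then $RY'\to RY\times_{UY}UY'$ lies in $\mathcal M_{d+b}$.*

*Proof:* Let $s\ge1$. In the diagram of 1.3.2 for $T'^{\bullet+1}Y$, consider the subsets containing $s$, the index of the innermost copy of $T'$. They form the unit $s$-cube of $T'$ on $T'Y=KUY$. By 1.2.2, the corresponding part of the diagram for $C^\bullet(Y)$ is the unit $s$-cube $Z$ of $UY$. So 1.3.1 gives
$$R_sY=R_{s-1}Y\times_{\lim^\circ Z}Z_\emptyset,$$
naturally in $Y$. Hence $R_sY\to R_{s-1}Y$ lies in $\mathcal M_{sb+n+2}$, by 2.3.2. Part (a) follows from 2.1.3(b).

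For (b), let $Z'$ be the unit $s$-cube of $UY'$. The same formula shows that
$$R_sY'\to R_sY\times_{R_{s-1}Y}R_{s-1}Y'$$
is a base change of the gap map of the $(s+1)$-cube $Z'\to Z$. That cube arises by applying 2.3.1 $s$ times to the $1$-cube $Uc$, which is uniform with weight $d-n-2$. Its gap map therefore lies in $\mathcal M_{d+sb}$.

It follows that all maps in the tower $\{RY\times_{R_sY}R_sY'\}_{s\ge0}$ lie in $\mathcal M_{d+b}$. The limit of this tower is $RY'$, and its first term is $RY\times_{UY}UY'$. ///

**Theorem 2.4.2.** *If $k\ge n+3$, the adjunction $K\dashv R$ is an equivalence.*

*Proof:* Consider the unit $A\to RKA$, followed by the projection $RKA\to\mathrm{Tot}_sA$. The composite and the projection both lie in $\mathcal M_{(s+1)b+n+2}$, by 2.3.2 and 2.4.1(a). By 2.1.3(d), the unit lies in $\mathcal M_{(s+1)b+n+1}$. This holds for all $s$, and $b\ge1$, so the unit is an equivalence.

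Now let $c:Y'=KRY\to Y$ be the counit. By the triangle identity, $Rc$ is an equivalence. The composite
$$RY\xrightarrow{\ \eta\ }UFRY\xrightarrow{\ Uc\ }UY$$
is the projection. It lies in $\mathcal M_k$ by 2.4.1(a), and so does $\eta$ by 2.3.2. Hence $Uc\in\mathcal M_k$ by 2.1.3(a).

Suppose that $Uc\in\mathcal M_d$ for some $d\ge k$. Factor the equivalence $Rc$ as
$$RY'\to RY\times_{UY}UY'\to RY.$$
The first map lies in $\mathcal M_{d+b}$ by 2.4.1(b), so the second does too, by 2.1.3(a). The second map is the base change of $Uc$ along $RY\to UY$, which lies in $\mathcal M_k\subset\mathcal M_{n+1}$. By 2.1.3(e), $Uc\in\mathcal M_{d+b}$.

Repeating this step gives $m(Uc)=\infty$. Thus $c$ is an equivalence. ///

**2.4.3** *Numerology:* In the indexing of [Si], consider a pointed $c$-connected weak $M$-category whose morphisms above dimension $p$ are invertible, with $c<p\le M$. Then $c=k-1$, $M=N+k$ and $p=n+k$. Descent holds exactly when $2c>p$, whatever $M$ may be. For $2c\ge p$, the $s$-th stage recovers the category as soon as
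$$(s+1)(2c-p)\ge M-p.$$
Simpson's condition $2c\ge M$ is the case $s=0$.

## 3. Constructing examples

In this section we prove part (3) of Theorem 1. We first isolate a piece of an algebra on which $T$ acts by a single pushout. We then use composition with non-invertible morphisms to move the attached cells down $n$ dimensions.

### 3.1 The quadratic part of an algebra

**3.1.1** Put $S=E_k(2)\simeq S^{k-1}$ and $S'=E_\ell(2)$. The map $S\to S'$ is null-homotopic.

A *graded* algebra is an algebra $A$ with a map to the discrete commutative monoid $\mathbf N^2$. Its underlying object is the disjoint union of the fibres $A_{ij}$. The functor $F$ preserves gradings, since $\mathbf N^2$ is an $E_\ell$-algebra.

Call $A$ *reduced* if $A_{00}$, $A_{10}$ and $A_{01}$ are contractible. Multiplication then gives a map from $S$ to $qA:=A_{11}$.

For $W\in\mathcal V_n$ with a map $S\to W$, define
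$$A(W)=\mathrm{Fr}_k(x,y)\sqcup_{\mathrm{Fr}_k(S)}\mathrm{Fr}_k(W).$$
Here $x$ and $y$ have degrees $(1,0)$ and $(0,1)$, while $S$ and $W$ have degree $(1,1)$. We use the identification $\mathrm{Fr}_k(x,y)_{11}=S$.

**Lemma 3.1.2.**

- **(a)** *$A(W)$ is reduced, and $qA(W)\simeq W$ naturally in $W$.*
- **(b)** *If $A$ is reduced, then so is $TA$, and the natural map $qA\sqcup_SS'\to qTA$ is an equivalence.*
- **(c)** *If a map $W\to W'$ under $S$ induces an equivalence $W\sqcup_S\ast\to W'\sqcup_S\ast$, then $FA(W)\to FA(W')$ is an equivalence.*

*Proof:* The pushout $A(W)$ is the realization of $p\mapsto\mathrm{Fr}_k(\{x,y\}\sqcup S^{\sqcup p}\sqcup W)$. In degrees below $(1,1)$ each term is a point. In degree $(1,1)$ we get $p\mapsto S\sqcup S^{\sqcup p}\sqcup W$, whose realization is $S\sqcup_SW=W$. This proves (a).

The same calculation applies to
$$FA(W)=\mathrm{Fr}_\ell(x,y)\sqcup_{\mathrm{Fr}_\ell(S)}\mathrm{Fr}_\ell(W)$$
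and proves (b) for $A=A(W)$. For any reduced $A$, the canonical map $A(qA)\to A$ is an equivalence in degrees $\le(1,1)$. The functor $T$ preserves this property. Indeed $FA$ is the realization of $\mathrm{Fr}_\ell\mathrm{Fr}_k^{\bullet}A$, and a free algebra depends in these degrees only on its generators in these degrees. This proves (b).

Since $S\to S'$ factors through a point, the displayed pushout is also
$$\mathrm{Fr}_\ell(x,y)\sqcup_{\mathrm{Fr}_\ell(\ast)}\mathrm{Fr}_\ell(\ast\sqcup_SW).$$
This proves (c). ///

### 3.2 Whiskering

**3.2.1** Let $G$ be a simplicial abelian group and $j:G\to Q$ a pointed map to a Kan complex. Let $B^nG$ be the strict $n$-fold one-object delooping of $G$. It is a strict commutative monoid, and as an object of $\mathcal V_n$ it is the usual $n$-fold classifying space.

We define strict iterated enriched categories $W_n=W_n(G,Q)$, with maps $j_n:B^nG\to W_n$. Start with $W_0=Q$ and $j_0=j$. For $n\ge1$, the objects of $W_n$ are $0,z,1$, and
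$$\mathrm{Hom}(0,z)=\mathrm{Hom}(z,z)=\mathrm{Hom}(z,1)=B^{n-1}G,\qquad \mathrm{Hom}(0,1)=W_{n-1}.$$
The objects $0$ and $1$ have only identity endomorphisms, and the remaining Hom objects are empty. Composition is addition in $B^{n-1}G$, followed by $j_{n-1}$ for a composite $0\to z\to1$. The map $j_n$ is the inclusion of the full subcategory on $z$.

We regard $W_n$ as an object of $\mathcal V_n$ pointed by $z$, where for $n=0$ the point $z$ is the base point of $Q$. The construction is functorial in $j:G\to Q$.

**3.2.2** Let $D\in\mathcal V_n$ be equipped with a functor $W_n(0,\ast)\to D$. Define a pointed space $D_h$ recursively, by $D_h=D$ for $n=0$ and $D_h=\mathrm{Hom}_D(0,1)_h$ for $n\ge1$. It is the space of $n$-morphisms parallel to a distinguished one. The functor $D\mapsto D_h$ preserves limits, and it lowers minimal dimension by at most $n$.

Composition with the given arrows $0\to z\to1$ defines a pointed map
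$$\Omega(\iota D,z)\to\iota\,\mathrm{Hom}_D(z,z)\to\iota\,\mathrm{Hom}_D(0,1).$$
Iterating, we obtain a natural map $\omega:\Omega^n(\iota D,z)\to D_h$. For $D=W_n(G,Q)$ we have $D_h=Q$. By construction, the restriction of $\omega$ to $\Omega^nB^nG\simeq G$ is $j$.

### 3.3 A functor which becomes an equivalence after stabilization

**Proposition 3.3.1.** *If $2\le k\le n+2$, then $F$ is not conservative.*

*Proof:* By 3.1.2(a) and (c), it suffices to find a map $W\to W'$ under $S$ which is not an equivalence, but becomes one after coning off $S$. Since $\mathcal V_{k-2}\subset\mathcal V_n$ is fully faithful and preserves pushouts, we may assume $k=n+2$. Then $S\simeq S^{n+1}$.

Take $G=B(\mathbf Z/2)$ and $Q=B\Sigma_3$, with $j$ given by a transposition $\gamma$. Let $W=W_n(G,Q)$, and let $S\to B^nG\to W$ represent the generator of $\pi_{n+1}B^nG$. Then $\omega$ takes the class of $S$ to the loop $\gamma$ in $W_h=B\Sigma_3$.

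Let $\Lambda$ be the $2$-complex of the presentation
$$\langle\,\gamma,\beta\mid\gamma\beta\gamma^{-1}=\beta^2\,\rangle,$$
and let $S^1\subset\Lambda$ be the circle $\gamma$. The quotient $\Lambda/S^1$ is the complex of $\langle\beta\mid\beta=\beta^2\rangle$, which is contractible. Put
$$W'=W\sqcup_{\Upsilon^nS^1}\Upsilon^n\Lambda,$$
attached along $\gamma:S^1\to W_h$. Extending a functor $W\to D$ to $W'$ is the same as extending the loop $\gamma:S^1\to D_h$ to $\Lambda$.

Take first the identity of $W$. The relation holds in $\Sigma_3$ both for $\beta=1$ and for $\beta$ a $3$-cycle. So the space of extensions is disconnected, and $W\to W'$ is not an equivalence.

Now take any functor $W\to D$ which is null-homotopic on $S$. By naturality of $\omega$, the loop $\gamma$ is null-homotopic in $D_h$. The space of extensions is then equivalent to the space of pointed maps $\Lambda/S^1\to D_h$, which is contractible. By the Yoneda lemma, $W\sqcup_S\ast\to W'\sqcup_S\ast$ is an equivalence. ///

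### 3.4 The rate of convergence

**Proposition 3.4.1.** *Suppose $k\ge n+2$, and put $b=k-n-2$. Let $W=W_n(0,S^1)$, with $S\to W$ constant at $z$, and let $A=A(W)$. Then for every $s\ge0$,*
$$m(A\to\mathrm{Tot}_sA)=(s+1)b+n+2.$$

*Proof:* The lower bound is 2.3.2. For the upper bound, put $I=\{0,\dots,s\}$ and $a=k-n=b+2$. Let $\bar S=S'\sqcup_S\ast\simeq S^k\vee S'$.

By 3.1.2(b), the degree $(1,1)$ part of the unit $I$-cube of $A$ is $J\mapsto W\vee\bigvee_J\bar S$, with the wedge taken at $z$. Consider the cube of pointed spaces
$$Z_J=\Big(W\vee\bigvee_J\bar S\Big)_h .$$
By 2.1.3(b) and 3.2.2, it is enough to show that $m(\mathrm{gap}\,Z)\le(s+1)b+2$. We will show that the fibre $\Phi$ of $\mathrm{gap}(Z)$ has $\pi_{(s+1)b+1}\Phi\ne0$.

Collapsing copies of $\bar S$ gives compatible retractions of $Z$ in all directions. The long exact sequences of the iterated fibres therefore split, and for $i\ge1$
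$$\pi_i\Phi\cong\bigcap_{t\in I}\ker\big(\pi_{i+s+1}Z_I\to\pi_{i+s+1}Z_{I\setminus t}\big).$$

Let $e_t\in\pi_aZ_I$ be the image under $\omega$ of the sphere $S^k$ in the $t$-th copy of $\bar S$. Let $\theta\in\pi_1Z_I$ come from the generator of $\pi_1W_h=\pi_1S^1$. Form the iterated Whitehead product
$$\xi=[\dots[[e_0,\theta e_1],\theta^2e_2],\dots,\theta^se_s]\in\pi_{(s+1)(a-1)+1}Z_I .$$
The $t$-th retraction kills $e_t$, and hence kills $\xi$. So $\xi$ defines an element of $\pi_{(s+1)b+1}\Phi$.

It remains to see that $\xi\ne0$. Take $G=K(\mathbf Z,a)$, let $Q$ be a Kan model of $S^1\vee G$, and let $j$ be the inclusion. Extend $W\to W_n(G,Q)$ over each copy of $\bar S$ by a map to $B^nG=K(\mathbf Z,k)$ of degree one on $S^k$.

The universal cover of $Q$ is $\bigvee_{\mathbf Z}G$. Up to sign, $\theta^te_t$ maps to the fundamental class of the $t$-th summand. The rational loop homology of a wedge of simply connected spaces is the free product of the loop homologies of the summands. Let $u_t$ be the generator in degree $a-1$ from the $t$-th summand.

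The Hurewicz image of the adjoint of $\xi$ is, up to sign, the iterated graded commutator of $u_0,\dots,u_s$. It contains the reduced word $u_0u_1\cdots u_s$ with coefficient $\pm1$, so it is nonzero. ///

This completes the proof of Theorem 1.
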